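\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{Contact structures deform to foliations without open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that every contact structure on a closed 3--manifold is a $C^\infty$-deformation of a foliation. The proofs of Mori and Etnyre rest on Giroux's theory of open books. This one uses flow boxes for the Reeb flow and the basic estimate for the Hodge Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Having shown that almost every foliation of a closed oriented 3--manifold can be approximated by contact structures, Eliashberg and Thurston \cite{ET} asked for a converse. Call a contact structure a {\em $C^\infty$-deformation} of a foliation if it is the last member of a smooth family of plane fields $\xi_t$, $t\in[0,1]$, in which $\xi_0$ is tangent to the foliation and all the others are contact. Does every contact structure arise in this way? Etnyre \cite{Etnyre} proved that it does. The purpose of this note is to give an elementary proof of his theorem, with an explicit deformation.

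\begin{thm}\label{main}
On a closed oriented 3--manifold, every contact structure, positive or negative, is a $C^\infty$-deformation of a $C^\infty$-foliation. More precisely, for each contact form $\alpha$ there are a nowhere zero integrable 1-form $\omega$, a 1-form $\beta$ and a constant $K$ such that
\[
\alpha_t=(1-t)^2\,\omega+Kt(1-t)\,\beta+t^2\,\alpha
\]
is a contact form for all $t\in(0,1]$.
\end{thm}

Etnyre, and before him Mori \cite{Mori}, deformed the Thurston--Winkelnkemper contact structure of an open book \cite{TW} to a foliation. To reach all contact structures one then needs Giroux's theorems \cite{Giroux} that each is supported by an open book and that the open book determines it up to isotopy. Most of the work lies in the first of these, whose proofs use convex surface theory or approximately holomorphic geometry.

We use none of this, nor Gray's theorem. The only input from contact geometry is Darboux's theorem. We break the flux $d\alpha$ of the Reeb flow into thin closed tubes, changing $\alpha$ by a $C^0$-small amount. The resulting form $\beta$ is closed outside the tubes, and putting a Reeb component in each tube gives $\omega$. As in \cite{Etnyre}, contact structures are cooriented in the main argument. The last section removes this assumption.

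Several ingredients are borrowed. The foliation in a tube is the classical one used in \cite{Etnyre,Mori}, and the pairing of 1-forms in Section~\ref{proof} comes from \cite{ET}. Links that approximate the Reeb flux appear in the Giroux--Mohsen construction (see \cite{Giroux}) and in the work of Colin, Dehornoy, Hryniewicz and Rechtman \cite{CDHR} on Birkhoff sections, where they are supplied by much deeper theorems. Vorticity is discretized by closed curves, for another purpose, in \cite{BJOS}. Closing up orbits by a permutation is an idea of Lax \cite{Lax}. The least squares matching that keeps our tubes apart is a discrete form of McCann's interpolation \cite{McCann}, used for collision avoidance in \cite{TMK}.

\section{Reeb flows and flux tubes}\label{tubes}

Let $\alpha$ be a contact form on a closed 3--manifold $M$, with Reeb field $R$. We orient $M$ by $\alpha\wedge d\alpha$, so that positive and negative contact structures are treated together, and we fix a Riemannian metric. Note that $\eta\wedge d\alpha=\eta(R)\,\alpha\wedge d\alpha$ for every 1-form $\eta$.

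Fix a smooth function $k(r)$, $r\ge0$, with $k=r^2$ near $0$, $k'>0$ on $(0,1)$ and $k=1$ on $[1,\infty)$. A {\em flux tube} of strength $c>0$ is a positively embedded solid torus $D^2\times S^1\subset M$ together with the 2-form $c\,k'(r)\,dr\wedge d\theta$, extended by zero to $M$. Here $(r,\theta)$ are polar coordinates on the unit disk $D^2$. The {\em lines} of the tube are the oriented circles $\{u\}\times S^1$.

\begin{prop}\label{key}
There is a 1-form $\beta$ with $\beta(R)>0$ such that $d\beta$ is a finite sum of disjoint flux tubes, and both $\alpha$ and $\beta$ are positive on the lines of these tubes.
\end{prop}

We need one standard fact from analysis.

\begin{lem}\label{hodge}
Let $\Theta_j$ be a uniformly bounded sequence of smooth exact 2-forms on $M$ with $\int_M\eta\wedge\Theta_j\to0$ for every smooth 1-form $\eta$. Then the $\Theta_j$ have smooth primitives that tend uniformly to $0$.
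\end{lem}

\begin{proof}
The Green operator $G$ of the Hodge Laplacian is bounded from $L^4$ to $W^{2,4}$ (see \cite{Scott}), and $W^{1,4}$ embeds compactly in $C^0$. So $d^*G\colon L^4\to C^0$ is compact. The $\Theta_j$ tend weakly to $0$ in $L^4$, and $d^*G\Theta_j$ is a smooth primitive of $\Theta_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We cut the flow along a cross-section, keep finitely many evenly spread orbit segments, and reconnect them.

\step{Step 1: The cross-section.}
In a Darboux chart we have $\alpha=dz+x\,dy$, $R=\partial_z$ and $d\alpha=dx\wedge dy$. A {\em box} is a set $Q\times I$ in such a chart, with $Q$ a closed rectangle and $I$ a closed interval. Cover $M$ by finitely many boxes $Q_i\times I_i$. We choose, one box at a time, finitely many disjoint horizontal rectangles that meet all the segments $\{q\}\times I_i$. Such a segment meets the rectangles from earlier boxes in a finite set. So $q$ has a rectangular neighborhood $Q$ in $Q_i$ such that $Q\times J$ misses them for some open interval $J\subset I_i$. Cover $Q_i$ by finitely many such $Q$ and add the rectangles $Q\times\{z\}$, with $z\in J$, at distinct heights.

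The union $S$ of all these rectangles meets every orbit segment of duration $T=2\max|I_i|$. Thicken the rectangles upward to disjoint boxes with bottom $S$. From now on ``box'' means one of these.

Let $\epsilon>0$ be small. Bounds and constants below may depend on the choices made so far and on a test form $\eta$, but not on $\epsilon$ or on the number $\delta$ of Step~2. Divide $S$ into rectangles of diameter less than $\epsilon$, and call their interiors {\em cells}. For $p\in S$ let $\gamma_p$ be the orbit segment from $p$ to its first return $f(p)\in S$. It climbs through one box and then avoids all boxes until its endpoint. The set $U$ of those $p$ for which $p$ and $f(p)$ both lie in cells is open and has full measure in $S$. On $U$ the map $f$ is smooth and injective and preserves $dx\wedge dy$. Since the return time is at most $T$, both it and $f$ have bounded first and second derivatives on $U$. The segments $\gamma_p$, $p\in U$, sweep out $M$ once, up to a null set. Hence for every 1-form $\eta$,
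\begin{equation}\label{flux}
\int_M\eta\wedge d\alpha=\int_U\Big(\int_{\gamma_p}\eta\Big)\,dx\,dy .
\end{equation}

\step{Step 2: Choosing the segments.}
Let $P$ be the set of centers of the cells. Joining the ends of $\gamma_p$ straight to the centers of their cells gives a class $v(p)\in H_1(M,P;\Z)$. The function $v$ is locally constant on $U$. It takes finitely many values $v_1,\dots,v_m$, since the paths have bounded length. Let $A_i$ be the area of the open set $U_i=v^{-1}(v_i)$.

Integrate a closed 1-form $\eta$ along these paths and then over $U$. The straight pieces cancel because $f$ preserves area, so \eqref{flux} and Stokes' theorem give $\sum A_i\,\eta(v_i)=0$. Closed 1-forms represent all of $H^1(M,P;\R)$, so $\sum A_iv_i=0$ in $H_1(M,P;\R)$.

Thus $(A_i)$ solves a homogeneous linear system with integer coefficients. The integer solutions form a full lattice in the space of real solutions. So for each $\delta>0$ there is an integer solution $(n_i)$ whose distance from $(1-\epsilon)\delta^{-2}(A_i)$ has a bound independent of $\delta$. Fix $\delta<\epsilon$ so small that we can choose $n_i$ closed squares of the $\delta$-grid inside each $U_i$, and that these squares cover all of $S$ except for area $O(\epsilon)$. Let $X$ be the set of their centers. Then
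\begin{equation}\label{cycle}
\sum_{p\in X}v(p)=0\quad\text{in }H_1(M,P;\R),
\end{equation}
and comparing \eqref{flux} with its Riemann sum gives, for every 1-form $\eta$,
\begin{equation}\label{riemann}
\delta^2\sum_{p\in X}\int_{\gamma_p}\eta=\int_M\eta\wedge d\alpha+O(\epsilon).
\end{equation}

\step{Step 3: Matching the ends.}
The chosen squares have disjoint interiors and each lies in a cell. The same holds for their images under $f$, and $df^{-1}$ is bounded. So there is a constant $\kappa>0$ such that the open disks of radius $2\kappa\delta$ about the points of $X$ are disjoint and lie in cells, and likewise for $f(X)$.

Taking the boundary of \eqref{cycle} shows that each cell contains equally many points of $f(X)$ and of $X$. In each cell, match the former to the latter by a bijection $q\mapsto q^*$ that minimizes $\sum|q-q^*|^2$. Exchanging two partners cannot lower the sum, which means that $(q_1-q_2)\cdot(q_1^*-q_2^*)\ge0$. Putting $q(s)=(1-s)q+sq^*$ for $s\in[0,1]$, we get for $q_1\ne q_2$
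\[
|q_1(s)-q_2(s)|^2\ge\big((1-s)^2+s^2\big)(4\kappa\delta)^2>(2\kappa\delta)^2 .
\]
So for each $s$ the disks of radius $\kappa\delta$ about the points $q(s)$ are disjoint. By convexity they stay in the cell.

\step{Step 4: The tubes.}
For $p\in X$ and $q=f(p)$ write $f(p+u)=q+Bu+h(u)$, where $B=df_p$. Then $B$ lies in a fixed compact subset of $SL_2(\R)$, and $dh=O(|u|)$. Join $B$ to the identity by a smooth path $B_s$ of bounded speed in $SL_2(\R)$, and set
\[
g_s(u)=B_su+(1-s)h(u).
\]
Let $D$ be the closed disk about $0$ whose radius is a small enough constant multiple of $\delta$. On $D$ each $g_s$ is an embedding with $|g_s|<\kappa\delta$ and $\partial_sg_s=O(\delta)$, and $dg_s$ and its inverse are bounded.

On each box fix, independently of $\epsilon$, a smooth function $s(z)\in[0,1]$ equal to $0$ near the bottom and $1$ near the top. Given $u\in D$, replace the part of each segment $\gamma_{q^*+u}$ that climbs through a box by the arc
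\[
z\mapsto\big(q(s(z))+g_{s(z)}(u),\,z\big).
\]
This arc starts at $f(p+u)$, ends above $q^*+u$, and is vertical near both ends. So the modified segments join up to form smooth closed curves, whose union we call $L_u$. Their tangent vectors are $R+O(\epsilon)$. Outside the boxes the segments lie on distinct $\gamma$'s, and inside they are kept apart by Step~3. Hence the $L_u$ are disjoint links, and they sweep out finitely many disjoint solid tori $D\times S^1$. The projection of these tori to $D$ has bounded derivative.

Rescale $D$ to the unit disk and make the solid tori into flux tubes of strength $\delta^2/2\pi$. Their sum $\Omega_\epsilon$ is the pull back of a 2-form $\sigma\geq0$ on $D$ of total mass $\delta^2$. As the radius of $D$ is comparable to $\delta$, the form $\sigma$ is bounded, and hence so is $\Omega_\epsilon$.

\step{Step 5: The primitive.}
For every 1-form $\eta$ we have
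\[
\int_M\eta\wedge\Omega_\epsilon=\int_D\Big(\int_{L_u}\eta\Big)\,\sigma .
\]
Each reconnection takes place over a single cell, so $L_u$ represents the class in \eqref{cycle}. The integral therefore vanishes when $\eta$ is closed, and $\Omega_\epsilon$ is exact by Poincar\'e duality. Moreover $L_u$ consists of $O(\delta^{-2})$ pieces, one within $C^1$-distance $O(\epsilon)$ of each $\gamma_p$, $p\in X$. So by \eqref{riemann} the integral tends to $\int_M\eta\wedge d\alpha$ as $\epsilon\to0$.

Lemma~\ref{hodge}, applied to $\Omega_\epsilon-d\alpha$ along a sequence $\epsilon\to0$, gives forms $\beta_\epsilon$ with $d\beta_\epsilon=\Omega_\epsilon$ that converge uniformly to $\alpha$. Since $\alpha(R)=1$ and the lines have tangent vectors $R+O(\epsilon)$, we may take $\beta=\beta_\epsilon$ for small $\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Take $\beta$ from Proposition~\ref{key}. On a tube of strength $c$ the form $\beta-ck\,d\theta$ is closed and positive on the lines. So it is the differential of a circle valued function $\phi$, and $(r,\theta,\phi)$ are positively oriented cylindrical coordinates in which
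\[
\beta=d\phi+ck(r)\,d\theta .
\]
Choose smooth functions $a,b\colon[0,1]\to[0,1]$ with $a'\le0\le b'$, such that $a=1$ near $0$, $a=0$ on $[\frac12,1]$, $b=0$ on $[0,\frac12]$ and $b=1$ near $1$. Let $\omega=\beta$ outside the tubes, and on each tube let
\[
\omega=a(r)\,d\phi+b(r)\,(d\phi+c\,d\theta)+\big(1-a(r)-b(r)\big)\,dr .
\]
This form is smooth and nowhere zero. It is closed outside the tubes. On each of the regions $r\le\frac12$ and $r\ge\frac12$ it is a combination, with coefficients depending on $r$, of $dr$ and one closed form. So $\omega\wedge d\omega=0$, and $\omega$ defines a $C^\infty$-foliation.

Write $\langle\lambda,\mu\rangle=\lambda\wedge d\mu+\mu\wedge d\lambda$. This pairing is symmetric and bilinear over $\R$, and it has the following properties.
\begin{enumerate}
\item $\langle\beta,\alpha\rangle>0$, because $\beta(R)>0$ and $\alpha$ is positive on the lines.
\item $\langle\beta,\beta\rangle$ is positive in the interiors of the tubes and zero elsewhere.
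\item $\langle\omega,\beta\rangle\ge0$. Indeed it vanishes outside the tubes, and on a tube it equals
\[
c\,\big((a+b)k'-a'k+b'(1-k)\big)\,dr\wedge d\theta\wedge d\phi .
\]
\end{enumerate}
Outside the tubes, and so also on their boundaries, $\langle\omega,\alpha\rangle=\langle\beta,\alpha\rangle>0$. The compact set where $\langle\omega,\alpha\rangle\le0$ therefore lies in the interiors of the tubes. By (2) there is a $K>0$ with $K^2\langle\beta,\beta\rangle+2\langle\omega,\alpha\rangle\ge0$ on all of $M$. For the forms $\alpha_t$ of the theorem,
\begin{align*}
2\,\alpha_t\wedge d\alpha_t={}&2Kt(1-t)^3\langle\omega,\beta\rangle
+t^2(1-t)^2\big(K^2\langle\beta,\beta\rangle+2\langle\omega,\alpha\rangle\big)\\
&+2Kt^3(1-t)\langle\beta,\alpha\rangle+t^4\langle\alpha,\alpha\rangle .
\end{align*}
For $t\in(0,1]$ every term is non-negative and the last is positive. Since $\alpha_0=\omega$ and $\alpha_1=\alpha$, the plane fields $\ker\alpha_t$ are the required deformation.\qed

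\section{Comments}

A reader willing to quote Giroux's theorems can skip the proof of Proposition~\ref{key}, at the cost of changing the contact form. Those theorems and \cite{TW} give a defining form $\alpha$ and an open book fibration $\pi$ with $d\pi(R)>0$, such that $\pi=\theta$ and $\alpha=(2-r^2)\,d\phi+r^2d\theta$ on a neighborhood $r\le r_0$ of the binding. Take $\beta=d\phi+k(r/r_0)\,d(\theta-\phi)$ there and $\beta=d\pi$ elsewhere. The lines are Reeb orbits, so the proposition holds. Section~\ref{proof} then replaces the patching of contact forms in \cite{Etnyre}.

\medskip

The first statement of Theorem~\ref{main} also holds for contact structures that are not coorientable. Pass to the coorientation double cover, with deck transformation $\tau$, and choose $\alpha$ with $\tau^*\alpha=-\alpha$. It suffices to arrange that $\tau^*\beta=-\beta$ and $\tau^*\omega=-\omega$, for then the plane fields $\ker\alpha_t$ descend.

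Step~1 uses only the line field $\R R$, so we can choose the boxes and cells downstairs and lift them. Then $\tau$ exchanges the boxes in pairs by $(x,y,z)\mapsto(x,-y,-z)$. Write $\overline{(x,y)}=(x,-y)$, both in the plane and for the resulting identification of paired bottoms. The involution $\iota(p)=\overline{f(p)}$ of $U$ preserves unsigned area, and $\tau$ carries the part of $\gamma_p$ outside the boxes to that of $\gamma_{\iota(p)}$, reversed. For small $\epsilon$ the points $p$ and $\iota(p)$ lie in different cells. Otherwise the midpoints of these two parts would be $O(\epsilon)$ apart, although they are exchanged by the fixed point free map $\tau$.

Subdivide the $U_i$ according to the cells containing $p$ and $f(p)$. Then $\iota$ exchanges the $U_i$ in pairs. In Step~2 add the equations saying that paired $n_i$ are equal, which the $A_i$ satisfy. Use grid squares in one member of each pair and their $\iota$-images in the other. These images have area $\delta^2$ and bounded distortion, so \eqref{cycle}, \eqref{riemann} and Step~3 are unaffected. Parametrize the disk about $p$ by $p+u$ if $p$ is the center of a square, and the disk about $\iota(p)$ by $\iota(p+\bar u)$. Carry out Steps~3 and~4 in one box of each pair, now using the isotopy of Step~4 twice: once to straighten the incoming disk, and once backwards to reach the outgoing one. Transport the arcs to the other box by $\tau$, replacing $u$ by $\bar u$. Then $\tau^*\Omega_\epsilon=-\Omega_\epsilon$, so we may replace $\beta_\epsilon$ by $\frac12(\beta_\epsilon-\tau^*\beta_\epsilon)$.

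Finally, $\tau$ reverses the orientation of $L_0$ and has no fixed points, so it preserves no component. The tubes thus come in pairs. Define $\omega$ as before on one tube of each pair, and by $\tau^*\omega=-\omega$ on the other. The inequalities of Section~\ref{proof} are unchanged.

\medskip

Our deformation ends at an arbitrary prescribed contact form. Its middle term is needed only because $\langle\omega,\alpha\rangle$ may be negative inside the tubes. This suggests the following question.

\begin{quest}
Given a contact form $\alpha$ on a closed 3--manifold, is there a nowhere zero integrable 1-form $\omega$ such that $\omega+t\alpha$ is a contact form for all $t>0$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BJOS}
S.~Baldo, R.~L. Jerrard, G.~Orlandi and H.~M. Soner, {\em Convergence of Ginzburg--Landau functionals in three-dimensional superconductivity}, Arch. Ration. Mech. Anal. {\bf 205} (2012), 699--752.

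\bibitem{CDHR}
V.~Colin, P.~Dehornoy, U.~Hryniewicz and A.~Rechtman, {\em Generic properties of 3-dimensional Reeb flows: Birkhoff sections and entropy}, arXiv:2202.01506.

\bibitem{ET}
Y.~Eliashberg and W.~Thurston, {\em Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{Etnyre}
J.~B. Etnyre, {\em Contact structures on 3-manifolds are deformations of foliations}, Math. Res. Lett. {\bf 14} (2007), 775--779.

\bibitem{Giroux}
E.~Giroux, {\em G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{Lax}
P.~D. Lax, {\em Approximation of measure preserving transformations}, Comm. Pure Appl. Math. {\bf 24} (1971), 133--135.

\bibitem{McCann}
R.~J. McCann, {\em A convexity principle for interacting gases}, Adv. Math. {\bf 128} (1997), 153--179.

\bibitem{Mori}
A.~Mori, {\em A note on Thurston--Winkelnkemper's construction of contact forms on 3-manifolds}, Osaka J. Math. {\bf 39} (2002), 1--11.

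\bibitem{Scott}
C.~Scott, {\em $L^p$ theory of differential forms on manifolds}, Trans. Amer. Math. Soc. {\bf 347} (1995), 2075--2096.

\bibitem{TW}
W.~Thurston and H.~Winkelnkemper, {\em On the existence of contact forms}, Proc. Amer. Math. Soc. {\bf 52} (1975), 345--347.

\bibitem{TMK}
M.~Turpin, N.~Michael and V.~Kumar, {\em CAPT: Concurrent assignment and planning of trajectories for multiple robots}, Int. J. Robotics Res. {\bf 33} (2014), 98--112.

\end{thebibliography}

\end{document}
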